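\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
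\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\relint}{\operatorname{relint}}

\title{Valuated term (pre)orders via perturbed weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Valuated term preorders arise in Gr\"obner theory over valued fields and as the points of tropical adic spaces. Friedenberg and Mincheva classified them in two ways: by local equivalence classes of polyhedral flags, and by prime filters of polyhedral sets. We give a short, self-contained proof of both classifications, including the criterion for a preorder to be an order. The proof replaces a flag by a curve of weight vectors $w_0+\eps w_1+\cdots+\eps^kw_k$. The preorder, the neighborhoods of the flag and the prime filter are all read off from the half-spaces that contain this curve for small $\eps>0$.
\end{abstract}

\maketitle

\section{Introduction}

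Let $\Bbbk$ be a field with a nontrivial valuation $v:\Bbbk\to\R\cup\{-\infty\}$ and value group $\Gamma$. The Gr\"obner theory of Chan and Maclagan \cite{CM19} ranks a term $ax^u$ by its weight $v(a)+\xi\cdot u$, for a fixed $\xi\in\R^n$, and settles ties with a term order. The resulting comparisons are called \emph{Chan--Maclagan orders}. If ties are settled by a term preorder, one obtains the \emph{Chan--Maclagan preorders}. Both are examples of \emph{valuated monomial preorders}, the multiplicative total preorders on terms in which $v(a)\leq v(b)$ forces $a\preceq b$.

In \cite{FM23} Friedenberg and Mincheva describe each of these three classes in polyhedral terms. The purpose of this paper is to give a simpler proof of their main results, which we now state. The definitions are collected in Section~\ref{sec:prelim}.

\begin{thma}[Theorem~\ref{thm:flags}]\label{thm:A}
Valuated monomial preorders on $\Bbbk[x_1^{\pm1},\ldots,x_n^{\pm1}]$ are in explicit bijection with flags of polyhedral cones in $\R_{\geq0}\times\R^n$, taken up to $\Gamma$-local equivalence.
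\end{thma}

\begin{thma}[Theorem~\ref{thm:flags}]\label{thm:B}
Chan--Maclagan preorders are in explicit bijection with flags of polyhedra in $\R^n$, taken up to $\Gamma$-local equivalence.
\end{thma}

\begin{thma}[Proposition~\ref{prop:orders}]\label{thm:C}
Under the bijection of Theorem~\ref{thm:B}, the Chan--Maclagan orders correspond to the classes of complete flags.
\end{thma}

These preorders also have a meaning in semiring algebra. Let $S$ be the max-plus semifield $\Gamma\cup\{-\infty\}$. Valuated monomial preorders are the same as prime congruences, in the sense of \cite{JM18}, on the Laurent polynomial semiring $S[\Z^n]$. The Chan--Maclagan preorders form the continuous spectrum $\Cont_SS[\Z^n]$ of \cite{FM22}. The remaining main result of \cite{FM23} is a tropical counterpart of van der Put and Schneider's description of adic points by filters \cite{PS95}.

\begin{thma}[Theorem~\ref{thm:filters}]\label{thm:D}
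The points of $\Cont_SS[\Z^n]$ are in explicit bijection with those prime filters on the lattice of $\Gamma$-rational polyhedral sets in $\R^n$ that contain a polytope.
\end{thma}

We also obtain the versions of Theorem~\ref{thm:D} for fan support sets, for polytopal sets and for filters containing no polytope. All of our bijections agree with those of \cite{FM23}.

The proof in \cite{FM23} reaches the theorems on flags by way of filters. It reduces to simplicial flags, attaches a filter to a congruence, and shows that this filter is prime using a hyperplane arrangement. It then matches the filter with the neighborhoods of a flag by induction on truncations, and recovers the congruence through a $\Gamma$-rational Farkas lemma and a case analysis. Theorem~\ref{thm:C} is deduced from a formula for heights of primes.

We replace these steps by one observation. A real vector $(a_0,\ldots,a_k)$ is lexicographically at most zero exactly when $\sum\eps^ia_i\leq0$ for small $\eps>0$. So we pick a point $w_i$ in the relative interior of the $i$th cone of an arbitrary flag and consider
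\[
w(\eps)=w_0+\eps w_1+\cdots+\eps^kw_k .
\]
The partial sums of $w(\eps)$ lie in the relative interiors of the successive cones. This determines the neighborhoods of the flag, and Theorems~\ref{thm:A}--\ref{thm:C} follow with no mention of filters. The sets that contain $w(\eps)$ for small $\eps$ form a prime filter, because a point lies in a union only if it lies in one of the parts. This gives Theorem~\ref{thm:D}. The one other ingredient is that every preorder is defined by a matrix. This is quoted in \cite{FM23}, and we prove it here.

Several of the ideas are taken from earlier work. The description of preorders by matrices is due to Robbiano \cite{Rob85} and, with tropical coefficients, to Jo\'o and Mincheva \cite{JM18}; our proof of it is the classical descent using H\"older's argument \cite{Hol01}. Perturbation by powers of $\eps$ is standard in linear programming \cite{Cha52}, and replacing a term order by a weight vector on finitely many monomials is standard in Gr\"obner theory \cite[Chapter 1]{Stu96}. Closely related is Panti's description of the prime ideals of free lattice-ordered abelian groups by tuples of vectors \cite{Pan99}, which Carai, Lapenta and Spada \cite{CLS23} recover from points with infinitesimal coordinates. Prime filters of polyhedra are also studied by Macpherson \cite[Appendix A.3]{Mac15}. From \cite{FM23} we keep the definitions, the forward implication in Proposition~\ref{prop:nbhd}(2), Lemma~\ref{lem:filter}, and the passage to polytopal sets. What we add is the use of the curve and its partial sums in place of the rest of that argument.

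Among more recent papers, Tanaka \cite{Tan26} classifies prime congruences with Boolean or real tropical coefficients by a different kind of flag, made of oriented subspaces of the space of exponents. The papers \cite{FM26} and \cite{Mer26} build on the classification of \cite{FM23}. We use none of these results.

\section{Preliminaries}\label{sec:prelim}

Fix a nonzero subgroup $\Gamma\subseteq\R$, and put
\[
G=\Gamma\times\Z^n,\qquad W=\R_{\geq0}\times\R^n .
\]
We identify $\Gamma$ with $\Gamma\times\{0\}\subseteq G$. For $w=(r,\xi)\in W$ and $g=(\gamma,u)\in G$, set
\[
\ang{w,g}=r\gamma+\xi\cdot u,\qquad H_g=\{w\in W:\ang{w,g}\leq0\}.
\]
Since $G$ spans $\R^{n+1}$, only $w=0$ pairs to zero with all of $G$.

\begin{defi}
A \emph{preorder} on an abelian group will mean a total, transitive, translation-invariant relation $\preceq$. It is determined by the set of $g$ with $g\preceq0$. We write $g\approx h$ if $g\preceq h\preceq g$, and $g\prec h$ if $h\not\preceq g$. An \emph{order} is an antisymmetric preorder.

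A preorder on $G$ is \emph{valuated} if $\gamma\preceq0$ for all $\gamma\in\Gamma_{\leq0}$. It is a \emph{Chan--Maclagan preorder} if there are $\xi\in\R^n$ and a preorder $\preceq'$ on $\Z^n$ such that
\[
(\gamma,u)\preceq0\iff \gamma+\xi\cdot u<0,\ \text{ or }\ \gamma+\xi\cdot u=0\text{ and }u\preceq'0 .
\]
It is a \emph{Chan--Maclagan order} if $\preceq'$ can be chosen to be an order.
\end{defi}

The map $ax^u\mapsto(v(a),u)$ identifies these notions with those of the introduction, since terms with the same image are equivalent in every valuated monomial preorder.

The group of nonzero terms of $S[\Z^n]$ is also $G$. A congruence $P$ on $S[\Z^n]$ is \emph{prime} if it is proper and the quotient is cancellative and totally ordered, where $a\leq b$ means $a+b=b$. Comparing terms in the quotient gives a valuated preorder $\preceq_P$. The following dictionary is known \cite{FM22}; we include the proof.

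\begin{lemma}\label{lem:dictionary}
The map $P\mapsto{\preceq_P}$ is a bijection from prime congruences on $S[\Z^n]$ to valuated preorders on $G$.
\end{lemma}

\begin{proof}
A nonzero polynomial is congruent to its $\preceq_P$-largest term, and that term is a unit, hence not congruent to zero. So $\preceq_P$ determines $P$. Conversely, given $\preceq$, the set $(G/{\approx})\cup\{-\infty\}$ is a totally ordered semifield under $\max$ and $+$. Send each nonzero polynomial to the class of its largest term, and send zero to $-\infty$. This surjection preserves sums because $\preceq$ is valuated. It preserves products of terms, and therefore all products. Its kernel is a prime congruence inducing $\preceq$.
\end{proof}

The \emph{continuous spectrum} $\Cont_SS[\Z^n]$ consists of the primes whose preorder satisfies
\begin{equation}\label{eq:cont}
\text{for every $g\in G$ there is $\gamma\in\Gamma$ with $\gamma\prec g$.}
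\end{equation}
This is the continuity condition of \cite{FM22} written out on terms, as recalled in \cite[Section 2]{FM23}, and we take it as the definition. From now on we work only with preorders.

\begin{defi}
A \emph{$\Gamma$-admissible cone} is a finite intersection of sets $H_g$. Its slice by $\{1\}\times\R^n=\R^n$ is a \emph{$\Gamma$-rational polyhedron}, and a \emph{$\Gamma$-rational polytope} if it is bounded. Finite unions of these three kinds of sets are called \emph{fan support sets}, \emph{polyhedral sets} and \emph{polytopal sets}, respectively. We allow the empty union.

Each of the three families is a lattice under $\cap$ and $\cup$. A \emph{prime filter} on such a lattice is a nonempty, upward closed subfamily $\calF$ that is closed under $\cap$, omits $\emptyset$, and contains $U$ or $V$ whenever it contains $U\cup V$.
\end{defi}

\begin{defi}
A \emph{flag of cones} is a chain $\calC_\bullet=(\calC_0\leq\cdots\leq\calC_k)$ of strongly convex polyhedral cones in $W$, each a face of the next, with $\dim\calC_i=i+1$. We put $\calC_{-1}=\{0\}$. A \emph{flag of polyhedra} is a chain $\calP_\bullet=(\calP_0\leq\cdots\leq\calP_k)$ of polyhedra in $\R^n$, each a face of the next, with $k\geq0$ and $\dim\calP_i=i$. It is \emph{complete} if $k=n$. No rationality is assumed in either case.

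A \emph{neighborhood} of $\calC_\bullet$ (resp.\ $\calP_\bullet$) is a $\Gamma$-admissible cone (resp.\ $\Gamma$-rational polyhedron) meeting the relative interior of every member of the flag. Two flags are \emph{$\Gamma$-locally equivalent} if they have the same neighborhoods.
\end{defi}

We admit the empty flag of cones, with $k=-1$. Theorem~\ref{thm:A} needs it to account for the preorder in which all terms are equivalent.

Let $c(\calP)$ be the closed cone over $\{1\}\times\calP$. This standard homogenization identifies flags of polyhedra with the nonempty flags of cones for which $\calC_0\not\subseteq\{0\}\times\R^n$. We have $\relint c(\calP)=\R_{>0}\cdot(\{1\}\times\relint\calP)$. So a $\Gamma$-admissible cone is a neighborhood of $c(\calP_\bullet)$ exactly when its slice is a neighborhood of $\calP_\bullet$, and the two notions of local equivalence agree.

Finally, we recall H\"older's argument in the form we need.

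\begin{lemma}\label{lem:holder}
Let $K$ be an abelian group with a preorder. Suppose that $e\succ0$ and that each $g\in K$ satisfies $-Ne\preceq g\preceq Ne$ for some integer $N>0$. Then there is an order-preserving homomorphism $\varphi:K\to\R$ with $\varphi(e)=1$.
\end{lemma}

\begin{proof}
Let $\floor{g}$ be the largest integer $p$ with $pe\preceq g$. Then $\floor{g+h}-\floor{g}-\floor{h}\in\{0,1\}$. Hence $\varphi(g)=\lim_j2^{-j}\floor{2^jg}$ exists and is additive. It preserves order because $\floor{\cdot}$ does, and $\varphi(e)=1$.
\end{proof}

\section{Results}

\subsection{Preorders and matrices.}

A tuple $\bw=(w_0,\ldots,w_k)$ of points $w_i=(r_i,\xi_i)\in W$ gives a valuated preorder by the rule
\[
g\preceq_\bw0\iff\big(\ang{w_0,g},\ldots,\ang{w_k,g}\big)\leq_{\mathrm{lex}}0 .
\]
If the $w_i$ are linearly independent, we call $\bw$ a \emph{defining matrix} for this preorder, with rows $w_i$. The empty tuple is allowed.

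Put $w(\eps)=\sum_i\eps^iw_i\in W$. For small $\eps>0$, the polynomial $\ang{w(\eps),g}$ has the sign of its lowest nonzero coefficient, if there is one. Thus, for each $g\in G$ and all sufficiently small $\eps>0$,
\begin{equation}\label{eq:curve}
w(\eps)\in H_g\iff g\preceq_\bw0 .
\end{equation}

\begin{prop}\label{prop:matrix}
Every valuated preorder $\preceq$ has a defining matrix.
\end{prop}

\begin{proof}
We choose the rows one at a time. Given $w_0,\ldots,w_{i-1}$, let $K\subseteq G$ be their common kernel, and stop if all elements of $K$ are $\approx0$. Otherwise we will find $w_i\in W$ that is nonzero and order-preserving as a map $K\to\R$.

The group $K\cap\Gamma$ is $\Gamma$ if $r_0,\ldots,r_{i-1}$ all vanish, and is $0$ otherwise. Choose $g_j=(\gamma_j,u_j)\in K$ such that $u_1,\ldots,u_m$ is a basis of the image of $K$ in $\Z^n$. Then $K$ is generated by the $g_j$ and $K\cap\Gamma$. List the elements $\pm g_j$, together with one positive element of $\Gamma$ if $\Gamma\subseteq K$, and let $e$ be $\preceq$-largest in this list. Since $\Gamma$ is archimedean, each element of $K$ lies between $-Ne$ and $Ne$ for some $N>0$. As $\preceq$ is nontrivial on $K$, we get $e\succ0$, and Lemma~\ref{lem:holder} gives $\varphi:K\to\R$.

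On $K\cap\Gamma$ the map $\varphi$ is a nondecreasing homomorphism from a subgroup of $\R$ to $\R$, so it is multiplication by some $r_i\geq0$. The $u_j$ are linearly independent, so we can solve $\xi_i\cdot u_j=\varphi(g_j)-r_i\gamma_j$ for $\xi_i\in\R^n$. Then $w_i=(r_i,\xi_i)$ agrees with $\varphi$ on $K$, as required.

Each row is nonzero on the common kernel of the earlier ones. So the rows are linearly independent and the process stops. If all $\ang{w_i,g}$ vanish, then $g\approx0$. If the first nonzero one is positive (resp.\ negative), then $g\succ0$ (resp.\ $g\prec0$), because that row preserves order on a subgroup containing $g$. Hence ${\preceq}={\preceq_\bw}$.
\end{proof}

\begin{lemma}\label{lem:CM}
For a valuated preorder with defining matrix $\bw$, the following are equivalent:
\begin{enumerate}
\item it is a Chan--Maclagan preorder;
\item it satisfies \eqref{eq:cont};
\item $k\geq0$ and $r_0>0$.
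\end{enumerate}
\end{lemma}

\begin{proof}
If (1) holds with weight $\xi$, then any $\gamma\in\Gamma$ below $\ang{(1,\xi),g}$ has $\gamma\prec g$, so (2) holds. If (2) holds, the preorder is nontrivial, so $k\geq0$ and some $g$ has $\ang{w_0,g}<0$. Were $r_0=0$, we would have $g\prec\gamma$ for all $\gamma\in\Gamma$. This gives (3).

Given (3), put $\xi=\xi_0/r_0$ and $\eta_i=\xi_i-r_i\xi$. When $\gamma+\xi\cdot u=0$ we have $\ang{w_i,(\gamma,u)}=\eta_i\cdot u$. So (1) holds with weight $\xi$, ties being settled by lexicographic comparison of $(\eta_1\cdot u,\ldots,\eta_k\cdot u)$.
\end{proof}

\subsection{Flags and their neighborhoods.}

The next proposition applies to all flags, simplicial or not.

\begin{prop}\label{prop:nbhd}
Let $\calC_\bullet$ be a flag of cones.
\begin{enumerate}
\item All choices of points $w_i\in\calC_i\setminus\calC_{i-1}$ are defining matrices for one and the same preorder, which we denote by $\preceq_{\calC_\bullet}$.
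\item The cone $\calD=H_{g_1}\cap\cdots\cap H_{g_m}$ is a neighborhood of $\calC_\bullet$ if and only if $g_j\preceq_{\calC_\bullet}0$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\calC_{i-1}$ is a facet of $\calC_i$, it spans a hyperplane in the span of $\calC_i$, and $\calC_i\setminus\calC_{i-1}$ lies strictly on one side of it. In particular, the $w_i$ are linearly independent. If $g$ vanishes on $\calC_k$, then $g\approx0$ for every choice. Otherwise let $\calC_i$ be the first cone on which $g$ does not vanish identically. Then $g$ has constant nonzero sign on $\calC_i\setminus\calC_{i-1}$, and for every choice this is the sign of the first nonzero $\ang{w_l,g}$.

(2) If $\calD$ is a neighborhood, we may choose $w_i\in\calD\cap\relint\calC_i$. Then every $\ang{w_i,g_j}$ is at most zero, so $g_j\preceq_{\calC_\bullet}0$.

Conversely, suppose that $g_j\preceq_{\calC_\bullet}0$ for all $j$. Choose any $w_i\in\relint\calC_i$ and consider the partial sum
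\[
w_0+\eps w_1+\cdots+\eps^iw_i .
\]
It is the sum of a point of $\calC_i$ and a point of $\relint\calC_i$, so it lies in $\relint\calC_i$. An initial segment of a lexicographically nonpositive vector is lexicographically nonpositive. So \eqref{eq:curve}, applied to $(w_0,\ldots,w_i)$, puts this point in every $H_{g_j}$ for small $\eps$. Thus $\calD$ meets $\relint\calC_i$ for each $i$.
\end{proof}

This is enough to prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{theorem}\label{thm:flags}
The map $\calC_\bullet\mapsto{\preceq_{\calC_\bullet}}$ induces a bijection from local equivalence classes of flags of cones to valuated preorders. The map $\calP_\bullet\mapsto{\preceq_{c(\calP_\bullet)}}$ induces a bijection from local equivalence classes of flags of polyhedra to Chan--Maclagan preorders, which are the points of $\Cont_SS[\Z^n]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nbhd}(2), the preorder of a flag determines its neighborhoods. The neighborhoods also determine the preorder, since $g\preceq_{\calC_\bullet}0$ exactly when $H_g$ is a neighborhood. So the map on classes is well defined and injective. It is surjective by Proposition~\ref{prop:matrix}, since the preorder with defining matrix $\bw$ comes from the flag $\calC_i=\R_{\geq0}w_0+\cdots+\R_{\geq0}w_i$.

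A flag of cones has the form $c(\calP_\bullet)$ exactly when $k\geq0$ and $r_0>0$. The second statement therefore follows from Lemma~\ref{lem:CM}.
\end{proof}

\begin{remark}
Local equivalence is unchanged if neighborhoods are required to contain no line. Indeed, by Proposition~\ref{prop:nbhd}(2), every flag has some orthant $O$ as a neighborhood, and then $\calD$ is a neighborhood if and only if $\calD\cap O$ is.
\end{remark}

\subsection{Filters and preorders.}

We treat cones and polyhedra together. Let $Y$ be either $W$ or its slice $\{1\}\times\R^n=\R^n$, and let $\calL(Y)$ consist of the finite unions of finite intersections of the sets $H_g\cap Y$. Thus $\calL(W)$ is the lattice of fan support sets and $\calL(\R^n)$ is the lattice of polyhedral sets.

\begin{lemma}\label{lem:filter}
Let $\calF$ be a prime filter on $\calL(Y)$. Declaring $g\preceq_\calF h$ when $H_{g-h}\cap Y\in\calF$ defines a valuated preorder, and this preorder determines $\calF$.
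\end{lemma}

\begin{proof}
The relation is transitive because $H_g\cap H_h\subseteq H_{g+h}$. It is total because $H_g\cup H_{-g}=W$, and valuated because $H_\gamma=W$ for $\gamma\leq0$. By the definition of a prime filter,
\begin{equation}\label{eq:member}
\bigcup_i\bigcap_j(H_{g_{ij}}\cap Y)\in\calF\iff\text{for some $i$, we have $g_{ij}\preceq_\calF0$ for all $j$.}
\end{equation}
So $\preceq_\calF$ determines $\calF$.
\end{proof}

To go the other way we use the curve $w(\eps)$. If some $r_i$ is positive, we rescale the curve so that it lies in the slice, obtaining
\[
x(\eps)=\frac{\xi_0+\eps\xi_1+\cdots+\eps^k\xi_k}{r_0+\eps r_1+\cdots+\eps^kr_k}\in\R^n .
\]
Theorem~\ref{thm:D} follows from parts (2) and (3) of the next statement.

\begin{theorem}\label{thm:filters}
The map $\calF\mapsto{\preceq_\calF}$ has the following properties.
\begin{enumerate}
\item It is a bijection from the prime filters on $\calL(W)$ to the valuated preorders. The preorder with defining matrix $\bw$ corresponds to
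\[
\{U\in\calL(W): w(\eps)\in U\text{ for all small }\eps>0\}.
\]
\item It is a bijection from the prime filters on $\calL(\R^n)$ to the valuated preorders with $\gamma\succ0$ for all $\gamma\in\Gamma_{>0}$. Such a preorder, with defining matrix $\bw$, corresponds to
\[
\{U\in\calL(\R^n): x(\eps)\in U\text{ for all small }\eps>0\}.
\]
\item A prime filter $\calF$ on $\calL(\R^n)$ contains a polytope if and only if $\preceq_\calF$ is a point of $\Cont_SS[\Z^n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both maps are injective by Lemma~\ref{lem:filter}.

(1) Take a valuated preorder and, by Proposition~\ref{prop:matrix}, a defining matrix $\bw$. By \eqref{eq:curve}, each $H_g$ contains $w(\eps)$ either for all small $\eps$ or for no small $\eps$. This property passes to finite unions and intersections, so the displayed family is a prime filter. Its preorder is $\preceq_\bw$, again by \eqref{eq:curve}.

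(2) For $\gamma>0$ the set $H_\gamma$ misses the slice, so $\gamma\succ_\calF0$ for every prime filter $\calF$ on $\calL(\R^n)$. Conversely, if $\gamma\succ_\bw0$, then some $r_i$ is positive and $x(\eps)$ is defined. The point $(1,x(\eps))$ is a positive multiple of $w(\eps)$, so it lies in the same sets $H_g$, and the argument of (1) applies.

(3) Every bounded set lies in a $\Gamma$-rational cube. So $\calF$ contains a polytope exactly when $x(\eps)$ stays bounded as $\eps\to0$. If $r_0>0$, then $x(\eps)\to\xi_0/r_0$. If $r_0=0$, then $\xi_0\neq0$ and $x(\eps)$ is unbounded. Now apply Lemma~\ref{lem:CM}.
\end{proof}

In terms of congruences, the condition in (2) says that $S\to S[\Z^n]/P$ is injective.

\begin{coro}\label{coro:all}
The following sets are in explicit bijection with one another:
\begin{enumerate}
\item $\Cont_SS[\Z^n]$;
\item flags of polyhedra in $\R^n$ up to local equivalence;
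\item prime filters on $\calL(\R^n)$ containing a polytope;
\item prime filters on the lattice of polytopal sets.
\end{enumerate}
The $\Gamma$-rational polyhedra in a filter as in (3) are exactly the neighborhoods of the corresponding flag. Likewise, prime congruences on $S[\Z^n]$, flags of cones up to local equivalence, and prime filters on $\calL(W)$ are in explicit bijection, and the $\Gamma$-admissible cones in a filter are exactly the neighborhoods of its flag.
\end{coro}

\begin{proof}
The claims about neighborhoods follow by comparing \eqref{eq:member} with Proposition~\ref{prop:nbhd}(2). By Lemma~\ref{lem:dictionary} and Theorems~\ref{thm:flags} and~\ref{thm:filters}, only (4) remains. A filter $\calF$ as in (3) restricts to a prime filter $\calF_0$ on polytopal sets. For any fixed $V\in\calF_0$ we recover it as $\calF=\{U:U\cap V\in\calF_0\}$. Starting from any $\calF_0$ as in (4), the same formula defines a prime filter on $\calL(\R^n)$ that restricts to $\calF_0$. It contains a polytope because $V$ is a finite union of polytopes.
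\end{proof}

\begin{remark}
These are the bijections of \cite{FM23}. There a simplicial flag is sent to the congruence of a matrix with rows $w_i\in\calC_i\setminus\calC_{i-1}$, as in Proposition~\ref{prop:nbhd}(1). The filter of $P$ is defined there to be generated by the loci $\{f_0\geq f_1,\ldots,f_0\geq f_m\}$, for polynomials satisfying these inequalities modulo $P$. Applying \eqref{eq:curve} to the differences of their finitely many terms shows that such a locus contains our curve for small $\eps$. Conversely, by \eqref{eq:member}, every member of our filter contains such a locus, with $f_0$ the unit and the other $f_j$ terms.
\end{remark}

\begin{example}
We revisit an example from \cite{FM23}. Let $\Gamma=\Q$ and $n=2$. The matrices
\[
\begin{pmatrix}1&\sqrt2&0\\0&1&\sqrt3\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&\sqrt2&0\\0&0&1\end{pmatrix}
\]
give the curves $(\sqrt2+\eps,\sqrt3\,\eps)$ and $(\sqrt2,\eps)$. The only rational line through their common limit is the horizontal axis, and both curves lie above it. So any given rational half-plane contains both curves for small $\eps$, or neither. The two matrices therefore give the same preorder, the same filter and locally equivalent flags.\hfill$\diamondsuit$
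\end{example}

\subsection{Complete flags and orders.}

We finish with Theorem~\ref{thm:C}.

\begin{prop}\label{prop:orders}
For a Chan--Maclagan preorder $\preceq$, the following are equivalent:
\begin{enumerate}
\item $\preceq$ is a Chan--Maclagan order;
\item $\preceq$ is an order on $G$;
\item $\preceq$ is the preorder of a complete flag of polyhedra.
\end{enumerate}
\end{prop}

\begin{proof}
If (1) holds and $(\gamma,u)\approx0$, then $\gamma+\xi\cdot u=0$ and $u=0$. So $(\gamma,u)=0$, which gives (2).

Suppose (2) holds, and take a defining matrix $\bw$. By Lemma~\ref{lem:CM} it has $r_0>0$. No nonzero $g\in G$ pairs to zero with every row, so appending rows does not change the preorder. Append standard basis vectors of $\R^{n+1}$, which lie in $W$, until the rows form a basis. The cones spanned by the initial segments of this basis come from a complete flag of polyhedra, which gives (3).

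If (3) holds, Proposition~\ref{prop:nbhd}(1) gives a defining matrix with $n+1$ rows and $r_0>0$. The vectors $\eta_1,\ldots,\eta_n$ in the proof of Lemma~\ref{lem:CM} are then a basis of $\R^n$, since $(0,\eta_i)=w_i-(r_i/r_0)w_0$. So they settle ties by an order on $\Z^n$, which gives (1).
\end{proof}

\end{document}
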